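\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Int}{\operatorname{int}}

\title{Sampling schemes and a characterization of Kempisty spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kempisty spaces are the spaces $Y$ such that, whenever $X$ is a Baire
space, all real functions on $X\times Y$ that are quasi-continuous in
$x$ and continuous in $y$ have the Namioka property. We introduce an
intrinsic property of $Y$, the existence of a sampling scheme, and
prove in ZFC that every topological space with this property is a
Kempisty space. If there is a Woodin cardinal above $|Y|$, the converse
holds as well. If $V=L$, the converse fails. In particular, it is shown
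in ZFC that compacts with a retractional skeleton, descriptive compacts
and linearly ordered compacts with a $\sigma$-scattered set of jumps are
Kempisty spaces.
\end{abstract}

\section{Introduction}

Quasi-continuity goes back to Kempisty \cite{K}. It enters the theory of
separate and joint continuity because a separately continuous function
of several variables is often quasi-continuous in a group of them. This
leads to {\it $KC$-functions}, the functions $f:X\times Y\to\R$ that are
quasi-continuous in the first variable and continuous in the second. If
quasi-continuity of $f(\cdot,b)$ is required only for $b$ in a given
dense set $B\subseteq Y$, we speak of a {\it $K_BC$-function}.

A mapping on $X\times Y$ has the {\it Namioka property} if its set of
joint continuity points contains $G\times Y$ for some dense
$G_\delta$-set $G\subseteq X$. Following V.~Maslyuchenko (see
\cite{My1}), we say that $Y$ is a {\it Kempisty space} if all
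$KC$-functions on $X\times Y$ have this property whenever $X$ is a Baire
space. The same requirement for separately continuous functions defines
the {\it co-Namioka} compacts.

Valdivia compacts are co-Namioka, and the class of co-Namioka compacts
is productive \cite{Bo1,Bo2}. Mykhaylyuk \cite{My1} proved both facts
for Kempisty compacts. His main theorem \cite[Theorem 3.1]{My1} gives the
Namioka property of $K_BC$-functions when $Y\subseteq[0,1]^T$ is compact
and the points of $B$ have countable supports. He also showed that all
linearly ordered compacts are co-Namioka, although the double arrow is
not a Kempisty space \cite{My2}. Game conditions on $Y$ that give weaker
continuity properties of $f$ were studied in \cite{Bo3,Mi}. We know of no
earlier condition that is both necessary and sufficient.

This leaves the problem of describing all Kempisty spaces, compact or
not, and more generally all pairs $(Y,B)$ for which the conclusion of
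\cite[Theorem 3.1]{My1} holds.

First, we define a {\it sampling scheme} for a pair $(Y,B)$. The
definition refers only to subsets of $Y$ and to continuous functions on
$Y$. We prove in ZFC that a sampling scheme is sufficient for the Namioka
property of all $K_BC$-functions, and that it is necessary if there is a
Woodin cardinal above $|Y|$ (Theorem \ref{main}). Then we show in ZFC
that: $(i)$ the theorem of \cite{My1} extends to closed subsets of $\R^T$
and to compacts with a retractional skeleton; $(ii)$ descriptive compacts
are Kempisty spaces; $(iii)$ a linearly ordered compact has a sampling
scheme exactly when its set of jumps is $\sigma$-scattered; $(iv)$
compacts with a sampling scheme are stable under products and several
other operations. Next we show that the necessity cannot be proved in
ZFC: it implies that $\omega_1$ is inaccessible in $L$. We do not
determine its exact consistency strength. Finally, we pass to mappings
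with values in metrizable spaces.

Several of our tools are borrowed. Elementary submodels were used for
Corson compacts by Bandlow \cite{Ba} and for retractional skeletons by
Kubi\'s \cite{Ku}. The idea of building Baire spaces from large
cardinals, by the methods of Woodin's stationary tower, is due to
Todorcevic \cite{T}, who applied it to Haydon's problem on universally
meager spaces and to generic continuity in Banach spaces; see also
\cite{RT}. The use of coanalytic sets without perfect subsets comes from
Namioka and Pol \cite{NP} and Kalenda \cite{Ka}.

\section{Definitions and auxiliary assertions}

Compact spaces are Hausdorff, and no other separation axioms are assumed.
We write $f^x(y)=f_y(x)=f(x,y)$. A mapping $\varphi:X\to Z$ is
{\it quasi-continuous} if
$\varphi^{-1}(W)\subseteq\overline{\Int\varphi^{-1}(W)}$ for all open
$W\subseteq Z$. The set of continuous real functions on $Y$ is $C(Y)$; it
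carries the supremum norm when $Y$ is compact. The oscillation of $g$ on
$A$ is $\omega_g(A)$.

Let $B$ be dense in $Y$. Suppose that a countable family $\mathcal A(s)$
of subsets of $Y$ is assigned to each finite $s\subseteq B$. For
countable $S\subseteq B$, let $\mathcal A[S]$ be the union of the
families $\mathcal A(s)$ with $s\subseteq S$. The assignment is a
{\it sampling scheme for $(Y,B)$} if the following holds for every
countable $S\subseteq B$ and every $g\in C(Y)$:
\begin{quote}
if $g(A\cap B)\subseteq\overline{g(A\cap S)}$ for all
$A\in\mathcal A[S]$, then $g$ is continuous in the topology generated by
the open members of $\mathcal A[S]$.
\end{quote}
A sampling scheme for $Y$ is one for $(Y,Y)$. For example, a countable
base of $Y$, assigned to every $s$, is a sampling scheme.

It is convenient to restate this definition. A {\it model} is a countable
elementary submodel $M$ of $H_\theta$. Here $\theta$ is a regular
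uncountable cardinal so large that $H_\theta$ contains the objects under
discussion and their power sets. A space belongs to a model together with
its topology. A {\it club} is a cofinal family of countable subsets of a
given set that is closed under unions of increasing sequences. A family
is {\it stationary} if it meets every club. The models containing a given
object form a club.

Let $Y,B\in M$, and let $\tau_M$ be the topology on $Y$ whose base
consists of the open sets that belong to $M$. A function $g\in C(Y)$ is
{\it $M$-continuous} if it is $\tau_M$-continuous. It is
{\it $M$-sampled on $B$} if
$$
g(A\cap B)\subseteq\overline{g(A\cap B\cap M)}
\quad\mbox{for every } A\in M,\ A\subseteq Y.
$$
We omit ``on $B$'' when $B=Y$. The model $M$ is {\it good} for $(Y,B)$ if
every function that is $M$-sampled on $B$ is $M$-continuous. Note that
functions in $C(Y)\cap M$ are $M$-continuous, and so are uniform limits
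of $M$-continuous functions.

\begin{proposition}\label{models}
For each sufficiently large $\theta$ the following are equivalent:

$(i)$ the pair $(Y,B)$ has a sampling scheme;

$(ii)$ every model containing $Y$ and $B$ is good for $(Y,B)$;

$(iii)$ there is a club of models that are good for $(Y,B)$.
\end{proposition}

{\bf Proof.} Assume $(i)$ and let $Y,B\in M$. By elementarity $M$ contains
a sampling scheme $\mathcal A$. For $S=B\cap M$ we have
$\mathcal A[S]\subseteq M$, so $M$ is good. Clearly $(ii)$ implies $(iii)$.

Let $\mathcal C$ be a club of good models. By recursion on $|s|$, choose
$M_s\in\mathcal C$ for finite $s\subseteq B$ so that $s\subseteq M_s$ and
$M_t\subseteq M_s$ for $t\subseteq s$. Let $\mathcal A(s)$ consist of the
subsets of $Y$ that belong to $M_s$. For countable $S\subseteq B$, the
union $M$ of the models $M_s$ with $s\subseteq S$ is in $\mathcal C$. It
includes $S$, and $\mathcal A[S]$ is the family of subsets of $Y$ that
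belong to $M$. Since $M$ is good, $\mathcal A$ is a sampling
scheme. $\diamondsuit$

\medskip
If $B\in M$, then every $M$-sampled function is $M$-sampled on $B$. Hence
$Y$ has a sampling scheme as soon as some pair $(Y,B)$ has one.

\begin{lemma}\label{diff}
If $g$ is $M$-sampled on $B$ and $h$ is $M$-continuous, then $g-h$ is
$M$-sampled on $B$. In particular,
$\sup_Y|g-h|=\sup_{B\cap M}|g-h|$.
\end{lemma}

{\bf Proof.} Let $A\in M$, $b\in A\cap B$ and $\varepsilon>0$. Take an open
$V\in M$ with $b\in V$ and $\omega_h(V)<\varepsilon$. There is
$b'\in A\cap V\cap B\cap M$ with $|g(b')-g(b)|<\varepsilon$. The values of
$g-h$ at $b$ and $b'$ differ by less than $2\varepsilon$. For the last
assertion take $A=Y$ and use the density of $B$. $\diamondsuit$

\begin{lemma}\label{compact}
For a compact $K\in M$ and $g\in C(K)$ the following are equivalent:

$(i)$ $g$ is $M$-continuous;

$(ii)$ for all $y\in K$ and $\varepsilon>0$ there is $A\in M$ with
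$y\in A\subseteq K$ and $\omega_g(A)<\varepsilon$;

$(iii)$ if $g(y)\ne g(y')$, then $h(y)\ne h(y')$ for some
$h\in C(K)\cap M$;

$(iv)$ $g$ lies in the norm closure of $C(K)\cap M$.
\end{lemma}

{\bf Proof.} The implications $(iv)\Rightarrow(i)\Rightarrow(ii)$ are
clear. If $(ii)$ holds and $g(y)\ne g(y')$, then $y$ and $y'$ lie in
members of $M$ with disjoint closures. Urysohn's lemma and elementarity
give $(iii)$. The closure of $C(K)\cap M$ is a closed algebra containing
the constants, so $(iii)$ implies $(iv)$ by the Stone--Weierstrass
theorem. $\diamondsuit$

\medskip
Let $X\in M$ be a space. A point $x\in X$ is {\it $M$-generic} if, for
every family $\mathcal U\in M$ of open subsets of $X$,
$$
x\in\overline{\textstyle\bigcup\mathcal U}\quad\Longrightarrow\quad
x\in\textstyle\bigcup(\mathcal U\cap M).
$$

\begin{lemma}\label{generic}
Let $X$ be a nonempty Baire space and $a\in H_\theta$. There is a dense
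$G_\delta$-set in $X$ each point of which is $M$-generic for some model
$M$ containing $X$ and $a$.
\end{lemma}

{\bf Proof.} Call a family of open sets {\it full} if its union is dense.
We construct full disjoint families $\mathcal W_n$ of nonempty open sets,
each refining the previous one. To every $W\in\mathcal W_n$ we attach a
model $M(n,W)$ and an enumeration $(\mathcal U(n,W,k))_{k<\omega}$ of the
full families in this model. Start with $\mathcal W_0=\{X\}$ and any
model containing $X$ and $a$.

Let $W_n\in\mathcal W_n$, and let $W_i\in\mathcal W_i$ include $W_n$ for
$i\le n$. Take a maximal disjoint family of nonempty open sets
$W\subseteq W_n$ each of which lies in a member of every
$\mathcal U(i,W_i,k)$ with $i,k\le n$. Its union is dense in $W_n$. Put
these sets $W$ into $\mathcal W_{n+1}$. Choose
$M(n+1,W)\supseteq M(n,W_n)$ so that it contains, from each of these
families $\mathcal U(i,W_i,k)$, a member that includes $W$.

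A point $x\in\bigcap_n\bigcup\mathcal W_n$ determines sets
$W_n\in\mathcal W_n$ containing it, and a model $M=\bigcup_nM(n,W_n)$. By
construction $x\in\bigcup(\mathcal U\cap M)$ for every full
$\mathcal U\in M$. For an arbitrary open family $\mathcal U\in M$, apply
this to $\mathcal U\cup\{X\setminus\overline{\bigcup\mathcal U}\}$. Thus
$x$ is $M$-generic. $\diamondsuit$

\section{The Namioka property of $KC$-functions}

\begin{theorem}\label{main}
Let $Y$ be a topological space and let $B$ be dense in $Y$.

$(a)$ If $(Y,B)$ has a sampling scheme, then for every Baire space $X$
all $K_BC$-functions $f:X\times Y\to\R$ have the Namioka property.

$(b)$ Suppose that $(Y,B)$ has no sampling scheme and that there is a
Woodin cardinal $\delta>|Y|$. Then there are a nonempty metrizable Baire
space $X$ and a $K_BC$-function $f:X\times Y\to\R$ such that $f$ is
jointly continuous at all points of $\{x\}\times Y$ only for a meager set
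of points $x$.
\end{theorem}

Part $(a)$ rests on the following lemma.

\begin{lemma}\label{key}
Let $f:X\times Y\to\R$ be a $K_BC$-function, let $X,Y,B,f\in M$, and let
$x\in X$ be $M$-generic. Then $f^x$ is $M$-sampled on $B$. If $f^x$ is
$M$-continuous, then $f$ is jointly continuous at every point of
$\{x\}\times Y$.
\end{lemma}

{\bf Proof.} For $A\subseteq Y$ and open $I\subseteq\R$ put
$$
\mathcal U(A,I)=\{\Int f_b^{-1}(I):b\in A\cap B\},\qquad
O(A,I)=\textstyle\bigcup\mathcal U(A,I).
$$
By quasi-continuity,
\begin{equation}\label{qc}
f(x',b)\in I\ \mbox{ for some }b\in A\cap B\quad\Longrightarrow\quad
x'\in\overline{O(A,I)}.
\end{equation}

Let $A\in M$ and $b\in A\cap B$, and let $I$ be a rational open interval
containing $f(x,b)$. By (\ref{qc}) and genericity, $x$ lies in a member of
$\mathcal U(A,I)\cap M$. By elementarity this member is
$\Int f_{b'}^{-1}(I)$ for some $b'\in A\cap B\cap M$. So $f^x(b')\in I$,
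which proves the first assertion.

Now let $f^x$ be $M$-continuous, let $y\in Y$, and let $p<f(x,y)<q$ with
$p,q$ rational. Take an open $V\in M$ with $y\in V$ and
$f^x(V)\subseteq[p,q]$, and put $I=\R\setminus[p,q]$. Then
$x\notin O(V,I)$. By genericity, $x$ belongs to the open set
$U=X\setminus\overline{O(V,I)}$. By (\ref{qc}), $f$ maps
$U\times(V\cap B)$ into $[p,q]$. Continuity in the second variable gives
$f(U\times V)\subseteq[p,q]$. $\diamondsuit$

\medskip
{\bf Proof of Theorem \ref{main}$(a)$.} By Lemma \ref{generic}, each point
$x$ of some dense $G_\delta$-set is $M$-generic for a model $M$ containing
$X,Y,B,f$. This model is good by Proposition \ref{models}. Now apply both
assertions of Lemma \ref{key}. $\diamondsuit$

\medskip
For part $(b)$ we recall the countable stationary tower
$\mathbb Q_{<\delta}$. Its elements, called {\it conditions}, are the pairs
$p=(H_p,S_p)\in V_\delta$ in which $H_p$ is a nonempty set and $S_p$ is a
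stationary family of countable subsets of $H_p$. One writes $q\le p$ if
$H_q\supseteq H_p$ and $N\cap H_p\in S_p$ for all $N\in S_q$. A
{\it thread} of a decreasing sequence $(p_n)$ of conditions is a countable
set $N$ with $N\cap H_{p_n}\in S_{p_n}$ for all $n$.

The large cardinal enters only through the following theorem of Woodin.
It is the game form of the precipitousness of the tower; see
\cite[Chapter 2]{L} and \cite{RT}.

\begin{theorem}[Woodin]\label{woodin}
Let $\delta$ be a Woodin cardinal. Two players, Empty and Nonempty,
alternately choose the terms of a decreasing sequence in
$\mathbb Q_{<\delta}$. Empty moves first, and wins if the sequence has no
thread. Then Empty has no winning strategy.
\end{theorem}

{\bf Proof of Theorem \ref{main}$(b)$.} We may assume that the underlying
set of $Y$ is a cardinal. Since $\delta$ is inaccessible, we can take
$\theta<\delta$. Put $H=H_\theta$. By Proposition \ref{models}, the family
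$\mathcal S$ of models that contain $Y,B$ and are not good is stationary.
Thus $p^*=(H,\mathcal S)$ is a condition. For $M\in\mathcal S$ fix
$g_M\in C(Y)$ that is $M$-sampled on $B$ but not $M$-continuous. Whenever
$N\cap H\in\mathcal S$, write $g_N=g_{N\cap H}$. The letters $I,I',J$
will denote bounded open intervals with rational ends.

\smallskip
{\it Step 1: reduced conditions.} For $p\le p^*$ and $b\in B$ put
$$
S_p(b,I)=\{N\in S_p:g_N(b)\in I\}.
$$
Call $p$ {\it reduced} if each of these sets is either empty or
stationary. We claim that below every $p\le p^*$ there is a reduced
condition.

Let $B_I$ be the set of all $b\in B$ for which $S_p(b,I)$ is
nonstationary. Note that $B_I\in H\subseteq H_p$. Remove from $S_p$ every
$N$ that does not contain all the sets $B_I$ as elements. Remove also
every $N$ that belongs to $S_p(b,I)$ for some $I$ and some
$b\in B_I\cap N$. By the pressing down lemma, the removed family is
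nonstationary. Let $q=(H_p,S_q)$ be what remains.

Let $N\in S_q$ and $M=N\cap H$. Then $B_I\in M$, and $g_N(B_I\cap M)$
misses $I$. Since $g_N$ is $M$-sampled on $B$, the whole of $g_N(B_I)$
misses $I$. Hence $S_q(b,I)$ is empty for $b\in B_I$. For
$b\in B\setminus B_I$ it is stationary. So $q$ is reduced.

\smallskip
{\it Step 2: the space.} Let $X$ be the set of all decreasing sequences
$x=(p_n)_{n<\omega}$ of reduced conditions below $p^*$ that have a thread.
Give $X$ the metrizable topology inherited from the countable power of
the discrete space $\mathbb Q_{<\delta}$. For a finite decreasing sequence
$s$ of reduced conditions below $p^*$, let $[s]$ be the set of its
extensions in $X$. These sets form a base. They are nonempty, because the
last term of $s$ can be repeated forever.

We show that $X$ is Baire. Fix $[s]$ and dense open sets
$D_k\subseteq X$, $k<\omega$, and let Empty play as follows. He chooses
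$s_0$ extending $s$ with $[s_0]\subseteq D_0$, and plays its last term.
When Nonempty answers the last term of $s_k$ by $q$, he takes a reduced
$q'\le q$. He then chooses $s_{k+1}$ extending $s_k{}^\frown q'$ with
$[s_{k+1}]\subseteq D_{k+1}$, and plays its last term. By Theorem
\ref{woodin}, some run played in this way has a thread. This is also a
thread of $x=\bigcup_ks_k$. Hence $x\in[s]\cap\bigcap_kD_k$.

\smallskip
{\it Step 3: the function.} For each $x\in X$ fix a thread $N_x$, and put
$$
M_x=N_x\cap H\in\mathcal S,\qquad f(x,y)=g_{M_x}(y).
$$
The function $f$ is continuous in $y$. It also has the following property.
\begin{quote}
$(*)$ If $p$ is the last term of $s$, $N\in S_p$, $b\in B$ and
$g_N(b)\in I$, then $f_b$ maps some nonempty open subset of $[s]$ into $I$.
\end{quote}
Indeed, $S_p(b,I)$ is nonempty and therefore stationary. Take a reduced
$q\le(H_p,S_p(b,I))$. For $x'\in[s^\frown q]$ we have
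$N_{x'}\cap H_p\in S_p(b,I)$, that is, $f(x',b)\in I$.

For $x\in[s]$ we may apply $(*)$ with $N=N_x\cap H_p$. This shows that
$f_b$ is quasi-continuous at $x$. So $f$ is a $K_BC$-function.

\smallskip
{\it Step 4: discontinuity.} For $p\le p^*$ put
$$
V(p,I)=\Int\bigcap_{N\in S_p}g_N^{-1}(I).
$$
This open subset of $Y$ is an element of $H$. Let $G_n$ be the union of
the sets $[p_0,\dots,p_m]$, $m\ge n$, such that every $N\in S_{p_m}$
contains all the sets $V(p_n,I)$ as elements. Containing countably many
given elements is a club requirement. Hence, by Step 1, the open set
$G_n$ is dense.

Let $x=(p_n)\in\bigcap_nG_n$. Then $V(p_n,I)\in M_x$ for all $n$ and $I$.
Suppose that $f$ is jointly continuous at every point of $\{x\}\times Y$.
Given $y\in Y$ and $I\ni f(x,y)$, choose $J\ni f(x,y)$ with
$\overline J\subseteq I$. There are $n$ and an open $V\ni y$ with
$$
f([p_0,\dots,p_n]\times V)\subseteq J.
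$$
Let $N\in S_{p_n}$ and $b\in V\cap B$. Then $g_N(b)\in\overline J$, since
otherwise $(*)$ could be applied to an interval $I'\ni g_N(b)$ disjoint
from $J$. By continuity, $g_N(V)\subseteq\overline J\subseteq I$ for all
$N\in S_{p_n}$. Therefore $y\in V(p_n,I)$.

The set $V(p_n,I)$ is open and belongs to $M_x$. The function $g_{M_x}$
maps it into $I$, because $N_x\cap H_{p_n}\in S_{p_n}$. As $y$ and $I$
were arbitrary, $g_{M_x}$ is $M_x$-continuous. This contradicts its
choice. So for every $x\in\bigcap_nG_n$ the function $f$ has a
discontinuity point in $\{x\}\times Y$. $\diamondsuit$

\begin{corollary}\label{char}
Every space with a sampling scheme is a Kempisty space. If there is a
Woodin cardinal above $|Y|$, then $Y$ is a Kempisty space if and only if
it has a sampling scheme.
\end{corollary}

\section{Classes of Kempisty spaces}

No large cardinals are used from now on, except in the last assertion of
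Corollary \ref{ordcor}. Models are assumed to contain the spaces and the
structures on them that have been fixed.

A {\it retractional skeleton} \cite{KM} on a compact $Y$ is a family
$(r_s)_{s\in\Gamma}$ of continuous retractions of $Y$ with metrizable
ranges, indexed by an up-directed partially ordered set, such that:
\begin{itemize}
\item $r_sr_t=r_tr_s=r_s$ for $s\le t$;
\item every increasing sequence $(s_n)$ has a supremum $s$, and
$r_{s_n}\to r_s$ pointwise;
\item $\lim_{s\in\Gamma}r_s(y)=y$ for all $y\in Y$.
\end{itemize}
Every Valdivia compact has one. So does $[0,\omega_2]$, which is not
Valdivia.

\begin{theorem}\label{skeleton}
Let $B$ be dense in $Y$. The pair $(Y,B)$ has a sampling scheme in each of
the following cases:

$(a)$ $Y$ is closed in $\R^T$ and all points of $B$ have countable
supports;

$(b)$ $Y$ is a compact with a retractional skeleton $(r_s)_{s\in\Gamma}$,
and $B\subseteq\bigcup_sr_s(Y)$.
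\end{theorem}

{\bf Proof.} Given a model $M$, we find a continuous mapping
$r:(Y,\tau_M)\to Y$ that fixes the points of $B\cap M$. This is enough.
Indeed, if $g$ is $M$-sampled on $B$, then $g\circ r$ is $M$-continuous
and agrees with $g$ on $B\cap M$. So $g=g\circ r$ by Lemma \ref{diff}.

$(a)$ Let $r(y)$ agree with $y$ on $T\cap M$ and vanish elsewhere. This
mapping into $\R^T$ is $\tau_M$-continuous. It fixes $B\cap M$, since the
support of a point of $B\cap M$ is included in $M$. By elementarity, $y$
can be approximated on any finite subset of $T\cap M$ by points of
$B\cap M$. Hence $r(y)\in\overline{B\cap M}\subseteq Y$.

$(b)$ Take an increasing sequence $(s_n)$ that is cofinal in
$\Gamma\cap M$, and put $r=r_s$, where $s=\sup_ns_n$. Each point of
$B\cap M$ lies in some $r_{s_n}(Y)$, so $r$ fixes it. The mappings
$r_{s_n}$ separate the points of the compact $r(Y)$, and therefore
generate its topology. Each $r_{s_n}r=r_{s_n}$ is $\tau_M$-continuous,
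because $r_{s_n}(Y)$ has a countable base included in $M$. Hence $r$ is
$\tau_M$-continuous. $\diamondsuit$

\medskip
Theorems \ref{main}$(a)$ and \ref{skeleton}$(a)$ give
\cite[Theorem 3.1]{My1}, with compactness weakened to closedness in
$\R^T$.

A family of sets is {\it isolated} if its members are pairwise disjoint
and relatively open in its union. A compact is {\it descriptive} if it has
a network that is a countable union of isolated families \cite{OR}. All
scattered compacts of countable height are descriptive. Among them is the
one-point compactification of a Mr\'owka space of uncountable size, which
is not Valdivia.

\begin{theorem}\label{descr}
Every descriptive compact has a sampling scheme, and hence is a Kempisty
space.
\end{theorem}

{\bf Proof.} Let $\bigcup_n\mathcal N_n$ be a network of $K$ with each
$\mathcal N_n$ isolated, and put $F_n=\overline{\bigcup\mathcal N_n}$. For
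$N\in\mathcal N_n$ take an open $O_N$ with
$O_N\cap\bigcup\mathcal N_n=N$. The sets $O_N\cap F_n$ are pairwise
disjoint, and $N\subseteq O_N\cap F_n\subseteq\overline N$. By regularity
these sets again form a network. So we may assume that the members of
$\mathcal N_n$ are relatively open in $F_n$.

Let $g$ be $M$-sampled and let $y\in K$. Put $Z=g^{-1}(g(y))$. Extend the
family of all closed sets $F\in M$ that contain $y$ to a family
$\mathcal F\subseteq M$ of closed sets, maximal subject to
$\mathcal F\cup\{Z\}$ having the finite intersection property. Then
$\mathcal F$ is closed under finite intersections. For $F\in\mathcal F$ we
have
$$
g(y)\in g(F)\subseteq\overline{g(F\cap M)}=g(\overline{F\cap M}).
$$
By compactness there is a point
$$
z\in Z\cap\bigcap_{F\in\mathcal F}\overline{F\cap M}.
$$
By maximality, every closed set in $M$ that contains $z$ belongs to
$\mathcal F$.

The point $z$ has two further properties. First, $h(z)=h(y)$ for all
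$h\in C(K)\cap M$. Indeed, $\mathcal F$ contains $h^{-1}([p,q])$ whenever
$p\le h(y)\le q$ with $p,q$ rational. Second, every member of the network
that contains $z$ belongs to $M$. Indeed, let $z\in N\in\mathcal N_n$.
Then $F_n\in\mathcal F$, so $z\in\overline{F_n\cap M}$ and $N$ contains a
point of $M$. As $N$ is the only member of $\mathcal N_n$ containing that
point, $N\in M$.

Now let $g(y)\ne g(y')$, and let $z,z'$ be the points obtained from $y,y'$.
Then $z\ne z'$, so $z$ and $z'$ lie in members of the network with
disjoint closures. These members belong to $M$. Hence some
$h\in C(K)\cap M$ separates $z$ from $z'$, and therefore $y$ from $y'$. By
Lemma \ref{compact}, $g$ is $M$-continuous. $\diamondsuit$

\medskip
A linear order is {\it $\sigma$-scattered} if it is a countable union of
suborders that contain no copy of the rationals. Let $\widehat J$ be the
completion of a linear order $J$, with end points. A model $M$
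{\it captures} $t\in J$ if there is $z\in\widehat J\cap M$ such that no
point of $J\cap M$ lies strictly between $t$ and $z$. Ishiu and Moore
\cite{IM} (see also \cite[Theorem 2.7]{LM}) proved that {\it $J$ is
$\sigma$-scattered if and only if there is a club of models each of which
captures all points of $J$}. Their theorem was applied to the
fragmentability of ordered compacts in \cite{AMPT}.

By a {\it jump} of a linearly ordered compact we mean a point $t$ that has
an immediate successor $t^+$.

\begin{theorem}\label{order}
A linearly ordered compact $K$ has a sampling scheme if and only if its
set $J$ of jumps is $\sigma$-scattered.
\end{theorem}

{\bf Proof.} A model $M$ captures $t\in J$ if and only if
\begin{quote}
$(**)$ there is $m\in K\cap M$ such that no point of $K\cap M$ lies
strictly between $t$ and $m$.
\end{quote}
For $t\in M$ both statements hold. If $m>t$ witnesses $(**)$, then the
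supremum of $\{s\in J:s<m\}$ in $\widehat J$ witnesses capturing. If $z>t$
witnesses capturing, then, by elementarity, the supremum of
$\{s\in J:s<z\}$ in $K$ witnesses $(**)$. The cases $m<t$ and $z<t$ are
symmetric. By Proposition \ref{models} and the theorem of Ishiu and Moore,
it remains to show that $M$ is good if and only if $(**)$ holds for all
$t\in J$.

Suppose that $(**)$ fails for $t\in J$, so that $t\notin M$. Let $g$ be
the characteristic function of the clopen set $[\min K,t]$. Suppose that
$A\in M$ has a point $\le t$. Then $\inf A\in M$ and $\inf A<t$, so
$\inf A<m<t$ for some $m\in M$. By elementarity, $A\cap M$ has a point
below $m$. Similarly, if $A$ has a point $>t$, then so does $A\cap M$.
Thus $g$ is $M$-sampled. It is not $M$-continuous, because an open
$V\in M$ with $t\in V\subseteq[\min K,t]$ would give $t=\max V\in M$.

Conversely, let $(**)$ hold for all $t\in J$, and let $g$ be $M$-sampled.
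Let $C$ be a nonempty maximal convex subset of $K\setminus M$, and put
$$
a=\sup\{m\in K\cap M:m<C\},\qquad b=\inf\{m\in K\cap M:m>C\}.
$$
Then $(a,b)\subseteq C=[a,b]\setminus M$. For $u,v\in K\cap M$ with
$u<C<v$ we have
$$
g(C)\subseteq\overline{g((u,v)\cap M)}\subseteq
\overline{g((u,a]\cup[b,v))}.
$$
Let $u$ increase to $a$ and $v$ decrease to $b$, taking $u=a$ if $a\in M$
and $v=b$ if $b\in M$. We obtain
\begin{equation}\label{gap}
g(C)\subseteq g(\{a,b\}\setminus M).
\end{equation}
In particular, $g$ takes only the values $g(a)$ and $g(b)$ on $[a,b]$.

Suppose that $g(a)\ne g(b)$. Then the last point $t\in[a,b]$ with
$g(t)=g(a)$ is a jump, and $t^+\le b$ and $g(t^+)=g(b)$. If one of $t,t^+$
is in $M$, then both are. In that case $[a,b]=\{t,t^+\}\subseteq M$, which
is impossible. So $t,t^+\in C$, and (\ref{gap}) gives $a,b\notin M$. But
then $(**)$ fails for $t$. Therefore $g$ is constant on $[a,b]$.

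It follows that if $y<y'$ and $g(y)\ne g(y')$, then $[y,y']$ contains two
points $m<m'$ of $M$. The disjoint closed sets $[\min K,m]$ and
$[m',\max K]$ belong to $M$. Hence a function in $C(K)\cap M$ separates
$y$ from $y'$. By Lemma \ref{compact}, $g$ is $M$-continuous.
$\diamondsuit$

\begin{corollary}\label{ordcor}
A linearly ordered compact $K$ with a $\sigma$-scattered set of jumps is a
Kempisty space. In particular, all connected linearly ordered compacts are
Kempisty spaces. If there is a Woodin cardinal above $|K|$, then $K$ is a
Kempisty space if and only if its set of jumps is $\sigma$-scattered.
\end{corollary}

\section{Products and other operations}

The constructions below can be combined freely with the classes of
Section 4. The proof of $(d)$ follows the outline of \cite{Bo2} and
\cite[Section 4]{My1}.

\begin{theorem}\label{stable}
A compact $K$ has a sampling scheme in each of the following cases:

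$(a)$ $K$ is a continuous image of a compact with a sampling scheme;

$(b)$ $K$ is a countable union of closed subspaces with sampling schemes;

$(c)$ $K$ has a nonempty closed subspace $L$ such that $L$ and $K/L$ have
sampling schemes;

$(d)$ $K$ is the product of a family of compacts with sampling schemes.
\end{theorem}

{\bf Proof.} Let $g\in C(K)$ be $M$-sampled and let $\varepsilon>0$. Note
that the restriction of $g$ to any subspace that belongs to $M$ is
$M$-sampled.

$(a)$ Let $\pi\in M$ be the given mapping onto $K$. For every subset
$A\in M$ of its domain, $\pi(A)\cap M=\pi(A\cap M)$. So $g\circ\pi$ is
$M$-sampled, and hence $M$-continuous. Taking images under $\pi$, we see
that $g$ satisfies condition $(ii)$ of Lemma \ref{compact}.

$(b)$ The restriction of $g$ to each of the given subspaces satisfies that
condition. Hence so does $g$.

$(c)$ By Lemma \ref{compact} and Tietze's theorem, there is
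$h\in C(K)\cap M$ with $|g-h|<\varepsilon$ on $L$. The function
$$
u={\rm sgn}(g-h)\max\{|g-h|-\varepsilon,0\}
$$
is a continuous function of $g-h$, so it is $M$-sampled by Lemma
\ref{diff}. It vanishes on $L$ and induces an $M$-sampled function on
$K/L$. Hence $u$ is $M$-continuous. Since $\|g-h-u\|\le\varepsilon$ and
$\varepsilon$ is arbitrary, $g$ is $M$-continuous.

$(d)$ First let $K=Y\times Z$, and fix $(y_0,z_0)\in K$. The functions
$g(y,\cdot)$, $y\in Y\cap M$, are $M$-sampled, so they lie in the closure
of $C(Z)\cap M$. They form a totally bounded set, which therefore has a
finite $\varepsilon$-net in $C(Z)\cap M$. Hence there is an open $W\in M$
containing $z_0$ on which they all have oscillation at most
$3\varepsilon$. Pick $w\in W\cap M$. The function $g(\cdot,w)$ is
$M$-continuous, so its oscillation is less than $\varepsilon$ on some open
$V\in M$ containing $y_0$. Then
$$
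\omega_g(V\times W)=\omega_g((V\times W)\cap M)\le7\varepsilon.
$$
So $g$ is $M$-continuous. This settles all finite products.

Now let $K=\prod_{t\in T}K_t$ and fix $a\in K\cap M$. Let $B$ be the dense
set of points that differ from $a$ in finitely many coordinates. By
compactness, there is a finite $T_0\subseteq T$ such that
$|g(y)-g(y')|<\varepsilon$ whenever $y|_{T_0}=y'|_{T_0}$. Let $r:K\to K$
replace the coordinates outside $T_0\cap M$ by those of $a$. Then
$r\in M$, and $r(K)$ is homeomorphic to a finite subproduct. So $g\circ r$
is $M$-continuous. Every $b\in B\cap M$ agrees with $r(b)$ on $T_0$. By
Lemma \ref{diff}, $\|g-g\circ r\|\le\varepsilon$. Hence $g$ is
$M$-continuous. $\diamondsuit$

\section{A Kempisty compact without a sampling scheme}

An uncountable coanalytic set of reals without nonempty perfect subsets
exists if $V=L$. More generally, one exists whenever $\omega_1$ is not
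inaccessible in $L$ \cite[Chapter 25]{J}. The next lemma is essentially
due to Namioka and Pol \cite{NP}; we include a proof.

\begin{lemma}\label{thin}
Let $E\subseteq[0,1]$ be a coanalytic set without nonempty perfect subsets,
let $X$ be a Baire space, and let $\varphi:X\to E$ be continuous. Then the
open sets on which $\varphi$ is constant have dense union.
\end{lemma}

{\bf Proof.} Otherwise, passing to an open subspace, we may assume that
$X\ne\emptyset$ and that $\varphi$ is constant on no nonempty open set.
Let $P$ be the set of decreasing sequences $(U_n)$ of nonempty open subsets
of $X$ with $\omega_\varphi(U_n)\le2^{-n}$. It is a closed subspace of a
countable power of a discrete space, so it is completely metrizable. Let
$\psi((U_n))$ be the only point of $\bigcap_n\overline{\varphi(U_n)}$. The
mapping $\psi$ is continuous. On the extensions of $(U_0,\dots,U_n)$ it
takes all the values in $\varphi(U_n)$, so it is constant on no nonempty
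open set.

Since $X$ is Baire, the first player has no winning strategy in the
Choquet game on $X$. The argument of Step 2 in Section 3 then shows that
the sequences with $\bigcap_nU_n\ne\emptyset$ form a set that is nonmeager
in every nonempty open subset of $P$. This set is included in
$\psi^{-1}(E)$. The complement of $\psi^{-1}(E)$ is obtained from closed
sets by the Suslin operation, so $\psi^{-1}(E)$ has the Baire property.
Therefore it includes a dense $G_\delta$-set $P_0$.

The space $P_0$ is completely metrizable, and $\psi$ is constant on none
of its nonempty open subsets. A Cantor scheme gives a Cantor set in $P_0$
on which $\psi$ is injective. Its image is a perfect subset of $E$, a
contradiction. $\diamondsuit$

\begin{theorem}\label{indep}
Let $E\subseteq(0,1)$ be an uncountable coanalytic set without nonempty
perfect subsets. Then the lexicographically ordered compact
$$
K=([0,1]\times\{0\})\cup(E\times\{1\})
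$$
is a Kempisty space, but it has no sampling scheme.
\end{theorem}

{\bf Proof.} The set of jumps of $K$ is isomorphic to $E$. Scattered
suborders of $\R$ are countable, so $K$ has no sampling scheme by Theorem
\ref{order}.

Let $X$ be a Baire space and let $f:X\times K\to\R$ be a $KC$-function.
Let $\pi:K\to[0,1]$ be the projection, and let $D$ be a countable dense
subset of $K$. A quasi-continuous real function on $X$ is continuous at
the points of a dense $G_\delta$-set. So there is a dense $G_\delta$-set
$X_0$ on which all $f_d$, $d\in D$, are continuous. For $n\ge1$ put
$$
J_n(x)=\{t\in E:|f^x(t,0)-f^x(t,1)|\ge1/n\}.
$$
These sets are finite, by compactness and the continuity of $f^x$.

For the same reasons, $J_n(x)$ meets a closed interval $I\subseteq[0,1]$
if and only if for every $k\ge1$ there are $d,d'\in D$ and $t\in I$ with
$$
|\pi(d)-t|<\frac1k,\qquad|\pi(d')-t|<\frac1k,\qquad
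|f(x,d)-f(x,d')|>\frac1n-\frac1k.
$$
This is a $G_\delta$ condition on $x\in X_0$. Hence, for rational
$p\in[0,1]$, the mappings
$$
\varphi_{n,p}:X_0\to E\cup\{1\},\qquad
\varphi_{n,p}(x)=\min\bigl(\{1\}\cup(J_n(x)\cap[p,1])\bigr),
$$
are Borel. So their restrictions to some dense $G_\delta$-set
$X_1\subseteq X_0$ are all continuous. By Lemma \ref{thin}, the open sets
$U\subseteq X$ such that $\varphi_{n,p}$ is constant on $U\cap X_1$ have
dense union.

Let $x\in X_1$ be $M$-generic for a model $M$ that contains all these
objects. For all $n$ and $p$, the point $x$ lies in such a set $U$ with
$U\in M$. Hence $\varphi_{n,p}(x)\in M$. Every point of $J_n(x)$ has this
form, so $J_n(x)\subseteq M$.

If $f^x(y)\ne f^x(y')$, then either $\pi(y)\ne\pi(y')$, or
$\{y,y'\}=\{t\}\times\{0,1\}$ with $t\in M$. In both cases a function in
$C(K)\cap M$ separates $y$ from $y'$. So $f^x$ is $M$-continuous. By
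Lemmas \ref{generic} and \ref{key}, $f$ has the Namioka property.
$\diamondsuit$

\begin{corollary}
The statement ``every Kempisty space has a sampling scheme'' follows from
the existence of a proper class of Woodin cardinals. Already for linearly
ordered compacts, it implies that $\omega_1$ is inaccessible in $L$. In
particular, it fails if $V=L$.
\end{corollary}

\section{$KC$-mappings with values in metrizable spaces}

For compact $Y$ and $B=Y$, the passage from real to metrizable values was
made in \cite[Theorem 5.2]{My1}. A sampling scheme allows it for arbitrary
$Y$ and $B$.

\begin{theorem}
Let $(Y,B)$ have a sampling scheme, let $X$ be a Baire space, and let $Z$
be metrizable. If $f:X\times Y\to Z$ is continuous in the second variable
and $f_b$ is quasi-continuous for all $b\in B$, then $f$ has the Namioka
property.
\end{theorem}

{\bf Proof.} Fix a base $\bigcup_k\mathcal W_k$ of $Z$ in which each
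family $\mathcal W_k$ is discrete. For each member $W$ of the base, fix a
continuous $\varphi_W:Z\to[0,1]$ that is positive exactly on $W$. Let $M$
be a model containing all these data, and let $x$ be $M$-generic. By Lemma
\ref{generic}, it is enough to prove that $f$ is jointly continuous at the
points of $\{x\}\times Y$.

If $W\in M$, then $\varphi_W\circ f$ is jointly continuous at these points
by Lemma \ref{key}, since $M$ is good. So it suffices to fix
$\mathcal W=\mathcal W_k$ and to show that every $W\in\mathcal W$ that
meets $f^x(Y)$ belongs to $M$. Call $b\in B$ {\it exceptional} if $f^x(b)$
lies in a member of $\mathcal W\setminus M$. As $B$ is dense, we have to
show that there are no exceptional points.

No point $b\in B\cap M$ is exceptional. This follows from genericity,
applied to the family $\{\Int f_b^{-1}(W):W\in\mathcal W\}$. For
$\mathcal E\subseteq\mathcal W$ put
$$
g_{\mathcal E}=\sum_{W\in\mathcal E}\varphi_W\circ f^x\in C(Y).
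$$
If $\mathcal E\in M$, then $g_{\mathcal E}$ is $M$-sampled on $B$ by Lemma
\ref{key}, and hence $M$-continuous.

For a subset $A\in M$ of $Y$, let $\mathcal W(A)$ be the family of those
$W\in\mathcal W$ that meet $f^x(A\cap B\cap M)$. Then
$\mathcal W(A)\subseteq M$. If $A$ contains an exceptional point, then
$\mathcal W(A)$ is infinite. Otherwise
$\mathcal D=\mathcal W\setminus\mathcal W(A)$ would belong to $M$, and
$g_{\mathcal D}$ would vanish on $A\cap B\cap M$ but not on $A\cap B$.
Since $M$ is countable, there is $\mathcal E\subseteq\mathcal W\cap M$ such
that every infinite $\mathcal W(A)$ meets both $\mathcal E$ and its
complement.

We claim that $g_{\mathcal E}$ is $M$-sampled on $B$. Let $A\in M$ and
$b\in A\cap B$. There are three cases.
\begin{itemize}
\item The point $b$ is exceptional. Then $g_{\mathcal E}(b)=0$, and
$g_{\mathcal E}$ also vanishes at some point of $A\cap B\cap M$, because
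$\mathcal W(A)\not\subseteq\mathcal E$.
\item $f^x(b)\in W\in\mathcal W\cap M$. There are points of
$A\cap B\cap M$ at which $g_{\{W\}}$ is positive and arbitrarily close to
$g_{\{W\}}(b)$. On the set where $g_{\{W\}}>0$, the function
$g_{\mathcal E}$ is either equal to $g_{\{W\}}$ or identically zero.
\item $f^x(b)\notin\bigcup\mathcal W$. Then $g_{\mathcal W}(b)=0$, so
$g_{\mathcal W}$ takes arbitrarily small values on $A\cap B\cap M$. Also
$0\le g_{\mathcal E}\le g_{\mathcal W}$.
\end{itemize}
In each case
$g_{\mathcal E}(b)\in\overline{g_{\mathcal E}(A\cap B\cap M)}$, which
proves the claim. Hence $g_{\mathcal E}$ is $M$-continuous.

Suppose that $b$ is exceptional. Then
$g_{\mathcal E}(b)=0<g_{\mathcal W}(b)$, so
$g_{\mathcal E}<g_{\mathcal W}$ on some open $V\in M$ containing $b$. But
$\mathcal W(V)$ is infinite, so it meets $\mathcal E$. This gives a point
of $V$ at which $g_{\mathcal E}=g_{\mathcal W}$, a contradiction.
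$\diamondsuit$

\end{document}
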